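\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\en}{\operatorname{end}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\title{\bf A Polynomial-Time Approximation Scheme\\for Min-Max Regret Shortest Paths with Interval Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent In the min-max regret shortest path problem, the cost of each edge is only known to lie in an interval. We must commit to a path whose worst-case excess over the best path in hindsight is as small as possible. The problem is strongly NP-hard. Optimizing for the midpoints of the intervals gives a $2$-approximation, and since 2006 it has been open whether any better ratio is achievable in polynomial time. We present a deterministic polynomial-time approximation scheme for arbitrary directed and undirected graphs with non-negative costs. A fully polynomial scheme would imply $\mathrm{P}=\mathrm{NP}$. We replace the adversary's best response by a dual potential and sweep over the levels of this potential by dynamic programming. The sweep has to remember the solution at logarithmically many resolutions at once, and we show that logarithmically many bits suffice for all of them together. As consequences, we obtain approximation schemes for the min-max regret versions of longest paths in acyclic graphs and of weighted independent sets in interval graphs.
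\end{abstract}

\section{Introduction}
A dispatcher who sends a vehicle across a city has to announce the route before the traffic is known. Historical data seldom justify a probability distribution for every road segment, but they do give a plausible range for its travel time. Planning for the upper end of every range guards against long trips, yet it may produce a route that is far from the best one on almost every day. The \emph{min-max regret} criterion measures a route by how much it loses against the best route in hindsight, under the least favorable travel times.

This criterion defines a game between a leader and a follower. The leader commits to an $s$--$t$ path. The follower then picks a cost in each interval and a competing path, and collects the difference between the two lengths. The game was formulated by Kara\c{s}an, P{\i}nar, and Yaman~\cite{KPY01} and is one of the standard problems of robust combinatorial optimization~\cite{ABV09,KZ16}. Finding the leader's best path is NP-hard~\cite{AL04,Zie04}. On the positive side, Kasperski and Zieli\'nski~\cite{KZ06} proved in 2006 that a shortest path for the midpoints of the intervals has at most twice the optimal regret. To our knowledge, no better ratio has been published since, even for acyclic graphs. Whether the factor $2$ can be improved, and whether a polynomial-time approximation scheme (PTAS) exists, have remained open; see the survey~\cite{KZ16}.

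The difficulty is that the leader's path plays two roles. It should be short, and it should also stand in the follower's way, because an edge that the leader uses cannot give the follower an advantage. Replacing a piece of the path by one with smaller regret may therefore open a long detour that was blocked before. Such interactions occur at all length scales. Moreover, the optimal regret can be tiny compared with the length of the path, so a good approximation of lengths says little about regret.

\subsection{Our contribution and techniques}
We settle the question by giving a PTAS. For every $\eps>0$, our algorithm computes a path whose regret is within a factor $1+\eps$ of the optimum, in time $(n/\eps)^{O(1/\eps^3)}$ times a polynomial in the input length. Here $n$ is the size of the graph, which may be directed or undirected and may contain cycles.

We start from a method that Caragiannis, Kollias, Roghani, Schild, and Sinop~\cite{CKRSS26} use for a Stackelberg game between two robotaxi fleets. They replace the follower's maximum matching by a minimum vertex cover, so that the leader optimizes over her own strategy and the cover together. When the instance lies on a line, they let a dynamic program choose the cover, whose elements cut the line into pieces. In our game, the dual object is a vertex potential. There is no line in the input, but the values of the potential supply one. We show that a near-optimal path crosses each level of a suitable potential only $O(1/\eps)$ times, so the path can be assembled level by level.

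The main obstacle is that a potential is far too large to guess. We first show how to verify, without knowing the potential, that the follower has no short path. We group the levels into a binary hierarchy of windows. For each window, two partial solutions delimit a set of vertices that contains the relevant part of the leader's path and on which the potential is known approximately. A detour is then checked against windows whose size is a small fraction of its span. The resulting errors are proportional to the span, and they do not add up over the levels of the hierarchy.

A sweep that performs these checks has to remember some windows of every size. Storing them explicitly takes $\Theta(\log^2 n)$ bits for fixed $\eps$, which gives only quasi-polynomial time. Our second step removes a logarithmic factor. The partial solutions that delimit a window need not belong to the optimal solution. They can be chosen freely from certain sets of alternatives, and we take the first alternative in a pseudorandom order. Naming it costs about the logarithm of the ratio between the numbers of alternatives at two scales, and these logarithms telescope on average. The few places where they do not are handled by a constant-factor argument.

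Finally, we apply the scheme to longest paths in acyclic graphs and to weighted independent sets in interval graphs. For the latter problem, a ratio below $2$ was asked for in~\cite{KZ15}.

\subsection{Related work}
Averbakh and Lebedev~\cite{AL04} proved that the problem is NP-hard even when all interval endpoints are $0$ or $1$. The optimal regret is then an integer smaller than $n$, so there is no fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$. Zieli\'nski~\cite{Zie04} proved hardness for planar acyclic graphs. The closest positive results are the $2$-approximation of~\cite{KZ06} and a fully polynomial scheme for series-parallel graphs~\cite{KZ06b,KZ07}. The midpoint bound was generalized by Conde~\cite{Con12} and given an instance-dependent refinement by Chassein and Goerigk~\cite{CG15}. Escoffier, Monnot, and Spanjaard~\cite{EMS08} identified tractable cases that are close to trivial instances.

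Dualizing the follower's shortest path problem goes back to the mixed-integer formulation of~\cite{KPY01}. A leader who may randomize faces a problem that can be solved in polynomial time~\cite{MJC14}, but its value can be as small as half of the deterministic one. Regret minimization for problems that are already NP-hard without uncertainty has been studied with respect to both approximation~\cite{GMP20,KMN26} and complexity~\cite{GW23,GOW26}.

Several of our tools are borrowed from other areas. Crossing sequences were introduced by Hennie~\cite{Hen65}, and limiting the number of crossings before running a dynamic program is the basis of Arora's geometric approximation schemes~\cite{Aro98}. Remembering the past at a resolution proportional to its age is familiar from sliding-window algorithms~\cite{DGIM02}. Representing a set by its first element in a random order is due to Cohen~\cite{Coh97}, and logarithms of size ratios telescope in a similar way in the tree embeddings of Fakcharoenphol, Rao, and Talwar~\cite{FRT04}.

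\subsection{Roadmap}
Section~\ref{sec:prelim} defines the problem and states our results. In Section~\ref{sec:levels}, we represent solutions as paths in an auxiliary graph. Section~\ref{sec:cert} introduces certificates of small regret, and Section~\ref{sec:dp} shows how to find one in polynomial time. Extensions are given in Section~\ref{sec:ext} and open problems in Section~\ref{sec:open}. Appendix~\ref{sec:rounding} reduces arbitrary costs to small integers.

\section{Preliminaries}\label{sec:prelim}
An instance consists of a directed graph $G=(V,E)$, distinct vertices $s$ and $t$ with $t$ reachable from $s$, and a rational interval $[\ell_e,u_e]$ with $0\le \ell_e\le u_e$ for each edge $e$. Parallel edges are allowed, and we put $n=|V|+|E|$. Paths are simple, whereas walks may repeat vertices and edges. Logarithms are binary.

A \emph{scenario} is a vector $c$ with $\ell\le c\le u$, and $d_c$ denotes the distance under $c$. For $F\subseteq E$, let $c^F$ be the scenario that equals $u$ on $F$ and $\ell$ elsewhere. The \emph{regret} of an $s$--$t$ path $P$ is
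\begin{equation}\label{eq:regret}
\reg(P)=\max_c\bigl(c(P)-d_c(s,t)\bigr)=\max_Q\bigl(u(P\setminus Q)-\ell(Q\setminus P)\bigr)=u(P)-d_{c^P}(s,t),
\end{equation}
where $Q$ ranges over the $s$--$t$ paths. The equalities hold because $c^P$ maximizes $c(P)-c(Q)$ for every $Q$. We denote the minimum regret by $\opt$.

For a function $\pi$ on the vertices and an edge $e=(x,y)$, write $\Delta\pi(e)=\pi(y)-\pi(x)$. We call $\pi$ \emph{feasible for $P$} if $\Delta\pi(e)\le c^P_e$ for all $e$. By shortest path duality, the nested problem becomes a single minimization:
\[
\opt=\min\bigl\{u(P)-\pi(t)+\pi(s)\;:\;P\text{ is an $s$--$t$ path and }\pi\text{ is feasible for }P\bigr\}.
\]

It will be convenient to construct walks instead of paths. This loses nothing.

\begin{lemma}\label{lem:walk}
Let $W$ be an $s$--$t$ walk with edge set $F$, and let $u(W)$ be its length under $u$, counted with multiplicity. Every $s$--$t$ path $P\subseteq F$ satisfies $\reg(P)\le u(W)-d_{c^F}(s,t)$.
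\end{lemma}

\begin{proof}
We have $u(P)\le u(W)-u(F\setminus P)$. Passing from $c^F$ to $c^P$ shortens any path by at most $u(F\setminus P)$. The claim follows from~\eqref{eq:regret}.
\end{proof}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an instance and $\eps\in(0,1)$, returns an $s$--$t$ path with regret at most $(1+\eps)\opt$. Its running time is $(n/\eps)^{O(1/\eps^3)}$ times a polynomial in the input length.
\end{theorem}

In Appendix~\ref{sec:rounding}, we derive Theorem~\ref{thm:main} from the next statement, which we prove in Sections~\ref{sec:levels}--\ref{sec:dp}.

\begin{theorem}\label{thm:integer}
Let $1/\eps\ge 100$ be an integer. Suppose that all interval endpoints are integers, and put $N=2+\sum_e u_e$. A path with regret at most $\opt+60\eps(\opt+1)$ can be computed in time $(n+N)^{O(1/\eps^3)}$.
\end{theorem}

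Throughout the proof, we use the constants
\[
k=2/\eps+1,\qquad \delta=\eps/200,\qquad K=9/\delta.
\]

\section{Assembling a solution level by level}\label{sec:levels}
We first put the instance in a normal form. We add a new source and a new sink, again called $s$ and $t$, and join them to the old ones by edges $e_s$ and $e_t$ with interval $[1,1]$. We replace every other edge $e$ by a chain that consists of $N$ edges with interval $[0,0]$, then $\ell_e$ edges with interval $[1,1]$, and then $u_e-\ell_e$ edges with interval $[0,1]$. The $s$--$t$ paths and their regrets are preserved. From now on, $G$ denotes the new graph. All its upper costs are $0$ or $1$, and their sum is $N$.

A \emph{labelled walk of height $\Theta$} is an $s$--$t$ walk in which each visit to a vertex has an integer \emph{level}. The first visit has level $0$, the last has level $\Theta$, and all others have levels in $\{1,\dots,\Theta-1\}$. Each step changes the level by at most $1$, and a step that increases it must use an edge with $u_e=1$. The \emph{slack} of a step along $e$ is $u_e$ minus the change of level. Slacks are non-negative, and the total slack of a labelled walk $W$ is $u(W)-\Theta$.

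For $1\le h\le\Theta$, the \emph{crossing sequence at $h$} lists, in order, the edges of the steps between levels $h-1$ and $h$. Its length is odd. The edges in odd positions are traversed \emph{upward}, and the others \emph{downward}.

\begin{lemma}\label{lem:potential}
There are an $s$--$t$ path $P^*$, an integer $\Theta$ with $2\le\Theta\le N$, and an integer potential $\pi$ that is feasible for $P^*$, with the following properties.
\begin{enumerate}[(i)]
\item Every edge $e$ has $|\Delta\pi(e)|\le 1$, and $\pi(s)=0$.
\item With the levels given by $\pi$, the path $P^*$ is a labelled walk of height $\Theta$. Its total slack is at most $(1+\eps)\opt$, and each of its crossing sequences has at most $k$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P^*$ be optimal, $c=c^{P^*}$, and $\Theta_0=d_c(s,t)$, so that $2\le\Theta_0\le N$. Put $p(t)=\Theta_0$. For every other vertex $v$ that is not interior to a chain, put $p(v)=\min\{d_c(s,v),\Theta_0-1\}$. Consider a chain from $x$ to $y$. If $p(y)\le p(x)$, let $p$ drop by $1$ on each of its first $p(x)-p(y)$ edges. Otherwise, let $p$ rise by $1$ on $p(y)-p(x)$ of its edges of cost $1$ under $c$; there are enough such edges. On the remaining edges, $p$ stays constant. Then $p$ is feasible for $P^*$ and satisfies (i). It makes $P^*$ a labelled walk of height $\Theta_0$ and total slack $\opt$.

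Call $h$ \emph{crowded} if the crossing sequence at $h$ has more than $k$ edges. Such a sequence contains more than $1/\eps$ downward steps, each of slack at least $1$. Hence at most $\eps\,\opt$ values are crowded, and $1$ and $\Theta_0$ are not among them. Let $\pi(v)$ be the number of values in $\{1,\dots,p(v)\}$ that are not crowded. Since $\pi$ is a non-decreasing $1$-Lipschitz function of $p$ and costs are non-negative, $\pi$ is feasible and satisfies (i). The crowded crossing sequences disappear, the others are unchanged, and the height drops by at most $\eps\,\opt$.
\end{proof}

We fix $P^*$ and $\pi$ for the analysis. An edge $e$ is \emph{critical} if $\Delta\pi(e)=1$ and $\ell_e=0$. These are exactly the edges with $\Delta\pi(e)>\ell_e$. By feasibility, a critical edge $(x,y)$ belongs to $P^*$, and so it is an upward edge of the crossing sequence of $P^*$ at $\pi(y)$.

\subsection{The trajectory graph}
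A \emph{candidate sequence} is a sequence of edges of odd length at most $k$ whose edges in odd positions have $u_e=1$. We call these edges upward and the others downward.

Let $C$ and $C'$ be candidate sequences. A \emph{stitching} cuts $C'$ into consecutive blocks, one for each upward edge of $C$, and inserts each block right after its edge. The last block must have odd length, and the others must have even length, possibly zero. In the merged list, we pair the first edge with the second, the third with the fourth, and so on. A pair $(e,e')$ costs the distance under $u$ from the head of $e$ to the tail of $e'$. The cost of the stitching is the total cost of its pairs plus $\sum_e(u_e+1)$, where the sum is over the downward edges of $C'$. Let $\omega(C,C')$ be the minimum cost of a stitching. There are at most $4^k$ stitchings to compare.

For integers $\Theta$ and $S$ with $2\le\Theta\le N$ and $0\le S\le N$, we define a directed graph $D=D(\Theta,S)$, whose vertices we call \emph{nodes}.
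\begin{itemize}
\item The \emph{main nodes} are the triples $(h,C,\sigma)$, where $1\le h\le\Theta$ is the level, $C$ is a candidate sequence, and $\sigma\in\{0,\dots,S\}$. At level $1$ we keep only $(1,(e_s),0)$, and at level $\Theta$ only $(\Theta,(e_t),S)$. The \emph{time} of a main node is $h+N\sigma$.
\item If $\sigma'=\sigma+\omega(C,C')$, we join $(h,C,\sigma)$ to $(h+1,C',\sigma')$ by a path of new auxiliary nodes, so that time increases by $1$ along each arc.
\item Let $T$ be the smallest power of $2$ that is at least $\Theta+NS$. We add an auxiliary node at time $0$ before the main node of level $1$, and a path of auxiliary nodes up to time $T$ after the main node of level $\Theta$.
\end{itemize}
The number of nodes is $|D|=(n+N)^{O(1/\eps)}$. A \emph{trajectory} is a path in $D$ from the unique node of time $0$ to the unique node of time $T$.

A trajectory with sequences $C_1,\dots,C_\Theta$ defines a labelled walk. Start with the list $C_1$. For $h=1,\dots,\Theta-1$, insert the blocks of $C_{h+1}$ according to a cheapest stitching with $C_h$. Any two consecutive edges of the final list form a pair of the stitching for some $h$. Join them by a shortest path under $u$, and give its vertices level $h$. The resulting walk has crossing sequences $C_1,\dots,C_\Theta$. Its steps within level $h$ and its steps in $C_{h+1}$ have total slack $\omega(C_h,C_{h+1})$. In particular, its length under $u$ is $\Theta+S$.

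Conversely, $P^*$ induces a stitching of any two of its consecutive crossing sequences, whose cost is at most the slack of the corresponding steps. Hence, for the height $\Theta$ of Lemma~\ref{lem:potential} and some $S\le\min\{N,(1+\eps)\opt\}$, the crossing sequences of $P^*$ form a trajectory $X_0,X_1,\dots,X_T$. We call it the \emph{reference trajectory}, and any statement about it refers to these values of $\Theta$ and $S$. We set $X_\tau=X_0$ for $\tau<0$ and $X_\tau=X_T$ for $\tau>T$. Let $H(\tau)$ be the level of the last main node of this trajectory with time at most $\tau$, or $0$ if there is none.

\subsection{What the alternatives reveal about the potential}
For nodes $Y$ and $Z$, let $[Y,Z]$ be the set of nodes that lie on some path from $Y$ to $Z$. A \emph{mark} of a set of nodes is a pair $(v,h)$ such that the set contains a main node of level $h$ with an upward edge whose head is $v$. The \emph{canonical path} from $Y$ to $Z$ maximizes the number of upward edges with $\ell_e=0$ in its main nodes, counted with multiplicity. Ties are broken by a fixed rule. Since $D$ is acyclic, this path can be found in time polynomial in $|D|$.

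The next lemma says that any route through $D$ between two reference nodes reports the potential almost correctly, and that the canonical route is almost as good as the reference one.

\begin{lemma}\label{lem:nearby}
Let $a<b$ be integers and put $\rho=(b-a)/N$.
\begin{enumerate}[(i)]
\item Every mark $(v,h)$ of $[X_a,X_b]$ satisfies $|\pi(v)-h|\le\rho$ and $h\le H(b)$.
\item All but at most $2\rho$ of the critical upward edges of $X_a,\dots,X_b$ are upward edges of the canonical path from $X_a$ to $X_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be a path from $X_a$ to $X_b$. Auxiliary nodes have at most one predecessor and one successor. So if $\Pi$ has no main node, it coincides with the reference route, and there is nothing to prove. Otherwise its first and last main nodes are those of the reference route. Let $h_0\le h_1=H(b)$ be their levels. The upward edges of these two nodes satisfy both claims exactly, so assume that $h_0<h_1$.

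Splice $\Pi$ into the reference trajectory, and let $W$ be the resulting labelled walk. An \emph{excursion} is a maximal subwalk of $W$ with all levels in $\{h_0,\dots,h_1-1\}$. Both ends of an excursion are endpoints of edges in the crossing sequences at $h_0$ or $h_1$. These are crossing sequences of $P^*$, so the level equals $\pi$ at both ends. The excursions have total slack at most $\rho$, because each unit of slack takes $N$ units of time.

For (i), let $v$ be visited at level $h$ by an excursion from $y$ to $y'$. Since $\Delta\pi\le u$ on all edges,
\[
\pi(v)\le\pi(y)+u(W[y,v])\le h+\rho
\qquad\text{and}\qquad
\pi(v)\ge\pi(y')-u(W[v,y'])\ge h-\rho.
\]

For (ii), let $\Pi$ be canonical, and consider the steps of all excursions. As levels and $\pi$ agree at the ends, the non-negative quantities $u_e-\Delta\pi(e)$ sum to at most $\rho$ over these steps. Thus at most $\rho$ steps have $u_e=1$ and $\Delta\pi(e)\le0$, and at most $\rho$ steps have $\Delta\pi(e)=-1$.

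For each $h$, count the steps on which $\pi$ goes from $h-1$ to $h$, minus those on which it goes from $h$ to $h-1$. This number depends only on the ends of the excursions, so it can be computed from the levels instead. It is $1$ if $h_0<h<h_1$ and $0$ otherwise. Therefore, after discarding at most $\rho$ of the steps with $\Delta\pi(e)=1$, the heads of the remaining ones have distinct potentials, all strictly between $h_0$ and $h_1$.

Let $\kappa$ be the number of critical upward edges in the reference nodes of levels strictly between $h_0$ and $h_1$. At these levels, the canonical path has at least $\kappa$ upward steps with $\ell_e=0$. At least $\kappa-2\rho$ of them have $\Delta\pi(e)=1$ and were not discarded. They use distinct critical edges, each of which is among the $\kappa$ edges above.
\end{proof}

\section{Certifying that the follower has no short path}\label{sec:cert}
Every trajectory gives a walk of length $\Theta+S$. By Lemma~\ref{lem:walk}, we need one whose edges, once raised to their upper costs, make the $s$--$t$ distance almost $\Theta$. In this section, we define a certificate for this property.

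A \emph{window} is a set of times $I=(a,b]=\{a+1,\dots,b\}\subseteq(0,T]$ whose length $|I|=b-a$ is a power of $2$ that divides $a$. We write $\en(I)=b$. A \emph{certificate} is a binary tree of windows with root $(0,T]$, in which each window is either a \emph{leaf} or an \emph{inner} window whose two halves are its children. Each window $I$ of the tree carries a \emph{label} $(Y_I,Z_I)$, which is a pair of nodes of $D$. We require the following.
\begin{itemize}
\item For a leaf $I=(a,b]$, the nodes $Y_I$ and $Z_I$ have times $a$ and $b$, and $Z_I$ is reachable from $Y_I$. If the leaf $I'$ immediately follows $I$, then $Y_{I'}=Z_I$.
\item The leaves of length greater than $1$, which we call \emph{coarse}, have total length at most $\eps T$.
\end{itemize}
The canonical paths of the leaves concatenate to a trajectory, the \emph{trajectory of the certificate}.

Let $M(I)$ be the set of marks of those nodes in $[Y_I,Z_I]$ whose time lies in $I$. We read a mark $(v,h)$ as a claim that the distance from $s$ to $v$ is not much smaller than $h$. The tolerance of a window is
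\[
\err(I)=\begin{cases}0&\text{if }|I|=1,\\ 9|I|/N&\text{otherwise.}\end{cases}
\]

Next, we specify which claims may be used to justify those of a window $J=(a,b]$ of the tree. The \emph{horizon} of $J$ is $r(J)=a$ if $J$ is a leaf, and $r(J)=\min\{T,b+4|J|\}$ if $J$ is inner. A window $I$ of the tree is \emph{admissible for $J$} if $I\subseteq(0,r(J)]$ and
\[
I\text{ is a leaf}\qquad\text{or}\qquad |I|\le\delta\cdot\max\{\en(J)-\en(I),\,|J|\}.
\]
Let $\W(J)$ be the family of inclusion-maximal admissible windows. Let $U(J)$ be the set of vertices that occur in $M(I)$ for some $I\in\W(J)$. If $J$ is inner, put $c_J=\ell$. If $J$ is a leaf, put $c_J=c^F$, where $F$ is the set of upward edges of its canonical path.

The window $J$ \emph{passes its test} if
\begin{equation}\label{eq:test}
c_J(Q)\ge h'-h-\err(I)-\err(J)
\end{equation}
for all $I\in\W(J)$, all $(y,h)\in M(I)$ and $(v,h')\in M(J)$, and all paths $Q$ from $y$ to $v$ in $G$ that have no edge with head in $U(J)$. The path $Q$ may have no edges at all. We also require~\eqref{eq:test} for $(y,h)=(s,0)$, with $\err(I)$ replaced by $0$. A certificate is \emph{valid} if all its windows pass their tests.

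We show that valid certificates give good paths, and that the reference trajectory has many valid certificates.

\begin{lemma}\label{lem:sound}
From a valid certificate for any $D(\Theta,S)$, we can compute a path with regret at most $S+38\eps(S+1)$.
\end{lemma}

\begin{proof}
Let $F$ be the edge set of the walk defined by the trajectory of the certificate, and let $c=c^F$. Then $c\ge c_J$ for every $J$. Let $\gamma(\tau)$ be the total length of the coarse leaves contained in $(0,\tau]$. Define
\[
L(\tau)=\frac{\eps\tau+18\gamma(\tau)}{N},\qquad
\Lambda(I)=\begin{cases}L(\en(I))-\err(I)&\text{if $I$ is a leaf},\\ L(\en(I))+100|I|/N&\text{if $I$ is inner}.\end{cases}
\]
Note that $\Lambda(J)\ge\err(J)$ for every $J$. We first prove that
\begin{equation}\label{eq:loss}
\Lambda(I)+\err(I)+\err(J)<\Lambda(J)\qquad\text{for all }I\in\W(J).
\end{equation}
Put $b=\en(J)$. Since $I$ is admissible and $109\delta<\eps$,
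\begin{equation}\label{eq:source}
\Lambda(I)+\err(I)<L(\en(I))+\frac{\eps}{N}\max\{b-\en(I),|J|\}.
\end{equation}
We distinguish three cases.

\emph{Case 1: $J$ is a leaf.} Then $b-\en(I)\ge|J|$. Also $L(b)-L(\en(I))\ge\eps(b-\en(I))/N+2\err(J)$. So the right-hand side of~\eqref{eq:source} is at most $L(b)-2\err(J)=\Lambda(J)-\err(J)$.

\emph{Case 2: $J$ is inner and $\en(I)\le b$.} The right-hand side of~\eqref{eq:source} is at most $L(b)+|J|/N$, which is less than $\Lambda(J)-\err(J)=L(b)+91|J|/N$.

\emph{Case 3: $J$ is inner and $\en(I)>b$.} We have $\en(I)\le b+4|J|$, and no leaf contains both $b$ and $b+1$. Hence $L(\en(I))\le L(b)+76|J|/N$. The right-hand side of~\eqref{eq:source} is at most $L(b)+77|J|/N$, which again suffices.

We now show, by induction over the windows in increasing order of $\Lambda$, that
\begin{equation}\label{eq:claim}
d_c(s,v)\ge h'-\Lambda(J)\qquad\text{for all }(v,h')\in M(J).
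\end{equation}
This is trivial if $v$ is unreachable. Otherwise, take a shortest path from $s$ to $v$ under $c$. Let $y$ be its last vertex in $U(J)\cup\{s\}$, and let $Q$ be its part from $y$ to $v$. No edge of $Q$ has its head in $U(J)$. If $y=s$, the test gives $d_c(s,v)\ge h'-\err(J)\ge h'-\Lambda(J)$. Otherwise $(y,h)\in M(I)$ for some $h$ and some $I\in\W(J)$. By~\eqref{eq:loss}, the induction hypothesis applies to $I$. Together with~\eqref{eq:test} and~\eqref{eq:loss}, it yields
\[
d_c(s,v)\ge\bigl(h-\Lambda(I)\bigr)+\bigl(h'-h-\err(I)-\err(J)\bigr)\ge h'-\Lambda(J).
\]

The pair $(t,\Theta)$ belongs to $M(J)$ for some leaf $J$, so~\eqref{eq:claim} gives $d_c(s,t)\ge\Theta-L(T)$. Since $T\le 2N(S+1)$, we have $L(T)\le19\eps T/N\le38\eps(S+1)$. The walk has length $\Theta+S$, and Lemma~\ref{lem:walk} completes the proof.
\end{proof}

\begin{lemma}\label{lem:complete}
A certificate is valid if it has the following properties.
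\begin{enumerate}[(a)]
\item Every leaf $(a,b]$ has label $(X_a,X_b)$.
\item Every inner window $I=(a,a+\lambda]$ has $Y_I\in[X_{a-4\lambda},X_{a-2\lambda}]$ and $Z_I\in[X_{a+3\lambda},X_{a+5\lambda}]$.
\item For every inner window $J$, no leaf contains both $r(J)$ and $r(J)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an inner window $I=(a,a+\lambda]$, property (b) gives
\begin{equation}\label{eq:sandwich}
[X_{a-2\lambda},X_{a+3\lambda}]\subseteq[Y_I,Z_I]\subseteq[X_{a-4\lambda},X_{a+5\lambda}].
\end{equation}
Thus, for every window $I$ of the tree, $M(I)$ contains the marks of all $X_\tau$ with $\tau\in I$. Moreover, every $(y,h)\in M(I)$ satisfies $|\pi(y)-h|\le\err(I)$. If $|I|=1$, this holds because $(y,h)$ is a mark of a reference node. In the other cases, it follows from Lemma~\ref{lem:nearby}(i).

Fix a window $J$. The leaves that meet $(0,r(J)]$ are contained in it; for inner $J$ this is property (c). Hence $\W(J)$ covers $(0,r(J)]$. It follows that $U(J)$ contains the head of every critical edge whose head has potential at most $H(r(J))$.

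Let $H=H(r(J))$ if $J$ is inner and $H=H(\en(J))$ if $J$ is a leaf. Put $\bar\pi=\min\{\pi,H\}$. Consider marks $(y,h)$ and $(v,h')$ and a path $Q$ as in~\eqref{eq:test}. We have $\bar\pi(y)\le h+\err(I)$, also when $(y,h)=(s,0)$. Lemma~\ref{lem:nearby}(i) gives $h'\le H$. An edge $e$ with $\Delta\bar\pi(e)>\ell_e$ is critical, and its head has potential at most $H$.

If $J$ is inner, then $Q$ contains no such edge. Therefore
\[
c_J(Q)\ge\bar\pi(v)-\bar\pi(y)\ge h'-\err(J)-h-\err(I).
\]

If $J$ is a leaf, every such edge of $Q$ is an upward edge of some $X_\tau$ with $\tau\in J$. When $|J|=1$, these edges have cost $1$ under $c_J$ and $\bar\pi(v)=h'$, so~\eqref{eq:test} holds. When $J$ is coarse, put $\rho=|J|/N$. By Lemma~\ref{lem:nearby}, all but $2\rho$ of these edges have cost $1$ under $c_J$, and $\bar\pi(v)\ge h'-\rho$. So $c_J(Q)\ge h'-h-\err(I)-3\rho$, and $3\rho\le\err(J)$.
\end{proof}

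\section{A dynamic programming algorithm for finding a certificate}\label{sec:dp}
We search for a valid certificate by sweeping through the times $1,\dots,T$. Let $\dist(\tau,I)=\min_{\tau'\in I}|\tau-\tau'|$. A window $I$ is \emph{active at $\tau$} if $\dist(\tau,I)\le K|I|$. At any time, at most $2K+3$ windows of each length are active, and the parent of an active window is active.

\begin{lemma}\label{lem:local}
The test of a window $J$ depends only on the windows of the tree that are active at $\en(J)$. Given their labels, it can be performed in time polynomial in $|D|$, $n$, and $N$.
\end{lemma}

\begin{proof}
Put $b=\en(J)$ and $r=r(J)$. To find $\W(J)$, we descend from the root. We inspect the children of an inner window $I$ only if $I$ meets $(0,r]$ and is not admissible. We claim that such a window has $\dist(b,I)\le4|I|/\delta$.

Suppose first that $I\subseteq(0,r]$, so that $|I|>\delta\max\{b-\en(I),|J|\}$. Then $\dist(b,I)\le\max\{b-\en(I),4|J|\}$ gives the claim. Otherwise, $I$ contains both $r$ and $r+1$. If $J$ is a leaf, then $I\supseteq J$ and the distance is $0$. If $J$ is inner, then $r$ is a multiple of $|J|$, so $|I|>|J|$, while $\dist(b,I)\le4|J|$.

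A child $I'$ of $I$ therefore has $\dist(b,I')\le(8/\delta+1)|I'|\le K|I'|$, and it is active. Once $\W(J)$ is known, we delete from $G$ the edges with head in $U(J)$ and check~\eqref{eq:test} by shortest path computations.
\end{proof}

\subsection{Short descriptions of the active windows}
The active windows have $\log T+1$ different lengths, so we cannot afford to write down their labels explicitly. Instead, we fix a linear order on the nodes of $D$ and describe the active part of the tree from the top down. For each window, one bit says whether it is a leaf. The label of a leaf is written explicitly. The label of an inner root consists of the nodes of times $0$ and $T$. For any other inner window $I$ with parent $I'$, we write the positions of $Y_I$ and $Z_I$ within the ordered set $[Y_{I'},Z_{I'}]$. A position $i$ takes at most $2\log i+1$ bits in a prefix-free code. We call the resulting string the \emph{description} of the certificate at the given time.

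For non-empty sets of nodes $A\subseteq B$, let $\rank(A,B)$ be the position within $B$ of the first node of $A$.

\begin{lemma}\label{lem:orders}
In time polynomial in $|D|$, we can construct a family of $O(|D|^2)$ orders such that a uniformly random member satisfies $\E[\log\rank(A,B)]\le\log(|B|/|A|)+O(1)$ for all non-empty $A\subseteq B$.
\end{lemma}

\begin{proof}
Take a prime $p$ with $|D|\le p\le2|D|$, and identify the nodes with distinct residues modulo $p$. For each pair of residues $(\alpha,\beta)$, sort the nodes by $g(Y)=(\alpha Y+\beta)\bmod p$, breaking ties in a fixed way. For a random pair, the values $g(Y)$ are uniform and pairwise independent.

Fix $x\ge1$, and call $Y$ \emph{low} if $g(Y)<xp/|A|$. This has probability between $\min\{1,x/|A|\}$ and $2x/|A|$. By Chebyshev's inequality, $A$ has no low node with probability at most $1/x$. By Markov's inequality, $B$ has more than $2x^2|B|/|A|$ low nodes with probability at most $1/x$. If neither event occurs, then $\rank(A,B)\le2x^2|B|/|A|$. Integrating this tail bound gives the lemma.
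\end{proof}

We now come to the main step of the analysis.

\begin{lemma}\label{lem:short}
For the values $\Theta$ and $S$ of the reference trajectory, there are an order in the family of Lemma~\ref{lem:orders} and a valid certificate whose description has $O(\eps^{-2}\log|D|)$ bits at every time.
\end{lemma}

\begin{proof}
For $I=(a,a+\lambda]$, define
\[
A^-(I)=[X_{a-4\lambda},X_{a-2\lambda}],\qquad A^+(I)=[X_{a+3\lambda},X_{a+5\lambda}],\qquad B(I)=[X_{a-9\lambda},X_{a+10\lambda}].
\]
Whenever $I$ is inner, we will label it with the first nodes of $A^-(I)$ and $A^+(I)$. For the root, these are $X_0$ and $X_T$. If $I$ has parent $I'$, then~\eqref{eq:sandwich}, applied to $I'$, gives
\[
A^-(I)\cup A^+(I)\subseteq[Y_{I'},Z_{I'}]\subseteq B(I).
\]
So the label of $I$ can be described with at most $2\beta(I)+2$ bits, where
\[
\beta(I)=\log\rank(A^-(I),B(I))+\log\rank(A^+(I),B(I)).
\]
We define $\beta(I)$ by this formula for all windows other than the root, and we put $\beta((0,T])=0$.

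\paragraph{Step 1: labels are cheap on average.}
Let $\phi(x,y)=\log|[X_x,X_y]|$ for integers $x\le y$. This function does not decrease when the interval from $x$ to $y$ is enlarged, and it vanishes if $y\le0$ or $x\ge T$. Hence
\[
\Phi(\lambda):=\sum_{x\in\Z}\phi(x,x+\lambda)\le(T+\lambda)\log|D|.
\]
For $I=(a,a+\lambda]$, monotonicity gives
\[
\lambda\log|B(I)|\le\sum_{x=a-10\lambda}^{a-9\lambda-1}\phi(x,x+32\lambda)
\qquad\text{and}\qquad
\lambda\log|A^-(I)|\ge\sum_{x=a-4\lambda}^{a-3\lambda-1}\phi(x,x+\lambda).
\]
Subtract these inequalities and sum over all integer multiples $a$ of $\lambda$, including those for which $I$ is not contained in $(0,T]$. Since $A^-(I)\subseteq B(I)$, the extra terms are non-negative. We obtain
\[
\sum_{I:\,|I|=\lambda}|I|\log\frac{|B(I)|}{|A^-(I)|}\le\Phi(32\lambda)-\Phi(\lambda).
\]
The same bound holds for $A^+$, using the values $x$ from $a+3\lambda$ to $a+4\lambda-1$. Over $\lambda=1,2,4,\dots,T/2$, the right-hand sides telescope to at most $5\Phi(16T)\le85\,T\log|D|$. By Lemma~\ref{lem:orders} and $T\le|D|$, some order in the family satisfies
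\begin{equation}\label{eq:average}
\sum_I|I|\,\beta(I)=O(T\log|D|).
\end{equation}
We fix this order.

\paragraph{Step 2: choosing the tree.}
Define the \emph{load} of a time $\tau\in(0,T]$ as the sum of $\beta(I)$ over all windows with $\dist(\tau,I)\le9K|I|$. A window $I$ contributes to the loads of at most $(18K+1)|I|$ times. By~\eqref{eq:average}, the average load is $O(K\log|D|)$. So there is a threshold $\Gamma=O(\eps^{-2}\log|D|)$ such that at most $\eps T$ times have load above $\Gamma$. Call the other times \emph{light}.

Declare a window $I$ inner if $|I|>1$ and $\dist(\tau,I)\le3K|I|$ for some light time $\tau$. The root is inner, and the parent of an inner window is inner, so this defines a tree. We label its inner windows as above and each leaf $(a,b]$ with $(X_a,X_b)$. A coarse leaf contains no light time. Hence the coarse leaves have total length at most $\eps T$, and we have a certificate.

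Properties (a) and (b) of Lemma~\ref{lem:complete} hold by construction. For (c), let $J$ be inner, and let $\tau$ be light with $\dist(\tau,J)\le3K|J|$. If a window $I$ contains both $r(J)$ and $r(J)+1$, then $|I|\ge2|J|$, because $r(J)$ is a multiple of $|J|$. Thus $\dist(\tau,I)\le(3K+5)|J|\le3K|I|$, and $I$ is inner. So the certificate is valid.

\paragraph{Step 3: labels are cheap at every time.}
Fix any time $\tau$, and let $\lambda$ be the smallest length of a window of the tree that is active at $\tau$. Such a window has an inner parent of length $2\lambda$. This parent is within distance $K\lambda$ of $\tau$ and within distance $6K\lambda$ of a light time $\tau'$. Hence $|\tau-\tau'|\le(7K+2)\lambda\le8K\lambda$. Every window $I$ of the tree that is active at $\tau$ therefore satisfies
\[
\dist(\tau',I)\le K|I|+8K\lambda\le9K|I|.
\]
So the values $\beta(I)$ of these windows sum to at most the load of $\tau'$, which is at most $\Gamma$.

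If in addition $|I|\ge4\lambda$, the same inequality gives $\dist(\tau',I)\le3K|I|$, so $I$ is inner. The active leaves thus have length $\lambda$ or $2\lambda$, and there are $O(K)$ of them. Altogether, the description has $2\Gamma+O(K\log T)+O(K\log|D|)=O(\eps^{-2}\log|D|)$ bits.
\end{proof}

\subsection{The sweep}
We are now ready to state the algorithm. It tries all values of $\Theta$ and $S$ for which $D$ has a trajectory, and all orders from Lemma~\ref{lem:orders}. For each choice, it proceeds as follows.
\begin{enumerate}
\item For each time $\tau\in(0,T]$, enumerate all bit strings up to the length given by Lemma~\ref{lem:short}. Decode each as a description at time $\tau$, discarding the malformed ones. Call the results \emph{states}. A state contains the root, and it contains any other window exactly if that window is active and its parent is an inner window of the state.
\item Keep a state at time $\tau$ if all its windows that end at $\tau$ pass their tests, and if the leaf that ends at $\tau$, when there is one, meets the requirements on its label. These requirements involve only that leaf and the next one, and both are active. Give the state weight $|I|$ if a coarse leaf $I$ ends at $\tau$, and weight $0$ otherwise.
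\item Connect a state at time $\tau$ to a state at time $\tau+1$ if they agree on the type and the label of all common windows. Compute a minimum-weight path of states from time $1$ to time $T$.
\item If such a path exists and has weight at most $\eps T$, form the corresponding certificate and extract an $s$--$t$ path by Lemma~\ref{lem:sound}.
\end{enumerate}
Among all $s$--$t$ paths found, the algorithm returns one of minimum regret.

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
The times at which a window is active form an interval, which is contained in the corresponding interval of its parent. By induction from the root, a window therefore appears, with the same type and label, either in all states of a path at which it is active or in none. So a path of states defines one labelled tree. By Lemma~\ref{lem:local}, this tree is a valid certificate whenever the weight is at most $\eps T$.

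By Lemma~\ref{lem:short}, such a path exists for some choice with $S\le(1+\eps)\opt$. By Lemma~\ref{lem:sound}, the returned path has regret at most
\[
S+38\eps(S+1)\le\opt+60\eps(\opt+1).
\]
There are $|D|^{O(1/\eps^2)}$ states at each time, and $|D|=(n+N)^{O(1/\eps)}$. This gives the claimed running time.
\end{proof}

\section{Undirected graphs, longest paths, and interval graphs}\label{sec:ext}
For a maximization problem, the regret of a solution is the largest amount by which its value falls short of the optimum in some scenario.

\begin{corollary}\label{cor:ext}
The min-max regret version with interval data of each of the following problems has a PTAS:
\begin{enumerate}[(i)]
\item shortest paths in undirected graphs with non-negative costs;
\item shortest and longest paths in acyclic directed graphs with costs of either sign;
\item maximum-weight independent sets in interval graphs.
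\end{enumerate}
\end{corollary}

\begin{proof}
For (i), replace each edge $\{v,v'\}$ by two new vertices $x$ and $y$ and an edge $(x,y)$ that carries its interval. Add the edges $(v,x)$, $(v',x)$, $(y,v)$, and $(y,v')$ with interval $[0,0]$. This preserves the $s$--$t$ paths and their lengths in every scenario.

For (ii), negate the intervals in the case of longest paths. Delete the vertices that are unreachable from $s$, and add $d_\ell(s,x)-d_\ell(s,y)$ to both endpoints of the interval of each edge $(x,y)$. All costs become non-negative. The lengths of all $s$--$t$ paths change by the same amount, so regrets are preserved.

For (iii), take a representation by segments with distinct endpoints. Make these endpoints the vertices of an acyclic graph, and join consecutive ones by edges with interval $[0,0]$. For each segment, add an edge from its left to its right endpoint that carries its weight interval. The paths from the first to the last vertex correspond to the independent sets and have the same weights, so (ii) applies.
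\end{proof}

\section{Conclusion and open problems}\label{sec:open}
We have shown that the min-max regret shortest path problem with interval costs has a PTAS. Since the problem is strongly NP-hard, it has no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. The algorithm treats the follower's dual potential as a line along which the leader's path is built, and it verifies the potential through marks whose descriptions take logarithmic space.

The running time is of theoretical interest only. It would be interesting to know whether there is a scheme with running time $f(\eps)\cdot n^{O(1)}$, or a practical algorithm with a ratio well below $2$. Our argument relies on non-negative costs when it removes crowded levels, and on a single unit of flow when it bounds the crossing sequences. We do not know how far it extends to several edge-disjoint paths or to other problems whose dual solutions induce a linear order.

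\appendix
\section{Reducing to small integer costs}\label{sec:rounding}
Here we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:integer}. We use the result of Kasperski and Zieli\'nski~\cite{KZ06} that a shortest path $P_0$ for the costs $(\ell+u)/2$ has regret at most $2\,\opt$. Put $R=\reg(P_0)$, so that $\opt\le R\le2\,\opt$. If $R=0$, we return $P_0$. Otherwise, let $1/\eps\ge100$ be an integer. We modify the instance in three steps.

\paragraph{Narrowing the intervals.}
Applying~\eqref{eq:regret} to $P$ with $Q=P_0$, and to $P_0$ with $Q=P$, shows that in any instance
\begin{equation}\label{eq:width}
\sum_{e\in P\triangle P_0}(u_e-\ell_e)\le\reg(P)+\reg(P_0).
\end{equation}
Call an edge \emph{wide} if $u_e-\ell_e>4R$. Replace the interval of a wide edge by $[u_e-4R,u_e]$ if the edge lies on $P_0$, and by $[\ell_e,\ell_e+4R]$ otherwise. The scenario $c^{P_0}$ does not change, so $P_0$ still has regret $R$.

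Suppose that $P$ has regret at most $2R$ in the old or in the new instance. By~\eqref{eq:width}, $P$ and $P_0$ use the same wide edges. Then $c^P$ is the same in both instances, and so is the regret of $P$. In particular, $\opt$ is preserved.

\paragraph{Bounding the costs.}
Delete the vertices that are unreachable from $s$. Add $d_\ell(s,x)-d_\ell(s,y)$ to both endpoints of the interval of each edge $(x,y)$. Costs remain non-negative, regrets do not change, and now $d_\ell(s,t)=0$. All intervals have width at most $4R$, so the $s$--$t$ distance is at most $4nR$ in every scenario.

An edge with $\ell_e>6nR$ therefore lies neither on a shortest $s$--$t$ path of any scenario nor on a path of regret at most $2R$. We delete these edges. This changes neither $\opt$ nor the regret of any remaining path, and all costs are now at most $10nR$.

\paragraph{Rounding.}
Put $\eta=\eps R/n$, and replace each interval endpoint $x$ by $\lfloor x/\eta\rfloor$. Multiplied by $\eta$, the length of any path drops by at most $\eps R$. By~\eqref{eq:regret}, $\eta$ times the new regret of a path differs from its old regret by at most $\eps R$. The new instance has integer costs and $N=O(n^3/\eps)$.

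\medskip
We apply Theorem~\ref{thm:integer} to the rounded instance, which takes time $(n/\eps)^{O(1/\eps^3)}$. Before rounding, the returned path has regret at most
\[
(1+60\eps)(\opt+\eps R)+60\eps\eta+\eps R\le(1+70\eps)\,\opt.
\]
This is at most $2R$, so the path has the same regret in the original instance. Rescaling $\eps$ by a constant factor proves Theorem~\ref{thm:main}. \qed

\end{document}
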